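\documentclass{amsart}
\title{Dense ideals imply diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\col}{Col}

\newcommand{\p}{\mathcal{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\subjclass[2020]{03E05, 03E50, 03E55}
\keywords{dense ideals, continuum hypothesis, diamond, generic embeddings}

\begin{document}

\begin{abstract}
We prove that an $\omega_2$-complete, $\omega_2$-dense ideal on $\omega_2$ implies the Continuum Hypothesis. More generally, if $\mu$ is uncountable and $\mu^+$ carries a dense ideal, then $\mu^{<\mu}=\mu$ and $\diamondsuit(S)$ holds for every stationary $S\subseteq\mu$. Nothing is assumed about the isomorphism type of the quotient algebra. The main step bounds the continuum function in terms of the size of any forcing that adds an elementary embedding and has a covering property. The bound is sharp for saturated ideals on $\omega_2$.
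\end{abstract}

\maketitle

A partial order is \emph{$\lambda$-dense} when it has a dense subset of size at most $\lambda$. An ideal $I$ on a set $Z$ is $\lambda$-dense when the nonzero elements of $\p(Z)/I$ form such an order. All ideals below are proper and contain the singletons, and an ideal on a regular uncountable cardinal $\kappa$ is understood to be $\kappa$-complete unless we say otherwise. Such an ideal is called \emph{saturated} if its quotient is $\kappa^+$-c.c., and \emph{dense} if it is $\kappa$-dense. By a theorem of Ulam, no smaller density is possible when $\kappa$ is a successor cardinal.

Woodin \cite{woodin} proved that a dense ideal on $\omega_1$ is equiconsistent with infinitely many Woodin cardinals. Starting from stronger hypotheses, Eskew \cite{dense} obtained a dense ideal on the successor of any given regular cardinal, and Eskew and Hayut \cite{eh} obtained them on all such successors at once.

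An ideal on $\kappa$ is \emph{nonregular} when some $\kappa$-sequence of positive sets cannot be shrunk to a sequence of pairwise disjoint positive sets. Dense ideals are nonregular, and Taylor \cite{taylor} showed that on $\omega_1$ the converse holds below some positive set. Eskew \cite{nonreg} separated the two properties at larger cardinals, by showing that adding enough Cohen reals preserves nonregular ideals and destroys all dense ones. His argument uses particular features of Cohen forcing. It leaves open whether the real obstacle to a dense ideal on $\omega_2$ is simply the failure of CH.

Several related hypotheses are known to imply CH. By work of Foreman and Woodin, it follows from a countably complete $\omega_1$-dense ideal that is either uniform on $\omega_2$ or normal on $[\omega_2]^{\omega_1}$; see \cite[Section 5.3]{handbook} and the generalizations in \cite[Section 3]{dense}. It also follows from an ideal on $\omega_2$ whose quotient is equivalent to $\col(\omega_1,\omega_2)$, and the analogous hypothesis at all successors of regular cardinals implies GCH \cite{eh}. The reason in the case of $\col(\omega_1,\omega_2)$ is that the quotient adds no reals, whereas the generic embedding would lengthen any $\omega_2$-sequence of distinct reals. For an arbitrary dense ideal on $\omega_2$, counting names rules out $2^\omega=\omega_2$ but does not rule out larger values. We show that density alone suffices, and that it gives much more than CH:

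\begin{theorem}
\label{main}
Suppose $\mu$ is an uncountable cardinal, $\kappa=\mu^+$, and $I$ is a dense ideal on $\kappa$. Then:
\begin{enumerate}
\item\label{arith} $\mu^{<\mu}=\mu$.
\item\label{tree} The quotient algebra of $I$ adds no sequences of ordinals of length less than $\mu$, and it has a dense subset which is a tree of height $\mu$.
\item\label{diam} $\diamondsuit(S)$ holds for every stationary $S\subseteq\mu$.
\end{enumerate}
\end{theorem}

Thus a dense ideal on $\omega_2$ yields a Suslin tree and a special $\omega_2$-Aronszajn tree, and it prevents the nonstationary ideal on $\omega_1$ from being saturated below any stationary set. Shelah proved that every Whitehead group is free if $\diamondsuit(S)$ holds for all stationary subsets $S$ of all regular uncountable cardinals (see \cite[Chapter XII]{em}). So we have the following global consequence, whose hypothesis is consistent relative to a huge cardinal by \cite{eh}.

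\begin{corollary}
If the successor of every regular uncountable cardinal carries a dense ideal, then GCH holds and every Whitehead group is free.
\end{corollary}

Theorem \ref{main} comes from a fact about generic embeddings in general. For regular $\theta\leq\lambda$, let $\p_\theta(\lambda)$ be the set of subsets of $\lambda$ of size less than $\theta$, and let $u(\theta,\lambda)$ be the least size of a $\subseteq$-cofinal subset of $\p_\theta(\lambda)$. A forcing has the \emph{$\theta$-covering property} if every set of ordinals of size less than $\theta$ in the extension is contained in a set of size less than $\theta$ in $V$. For instance, proper forcings have the $\omega_1$-covering property.

\begin{theorem}
\label{bound}
Suppose $\omega<\theta<\kappa\leq\lambda$ are cardinals and $\theta$ is regular. If some $\lambda$-dense forcing with the $\theta$-covering property adds an elementary embedding of $V$ with critical point $\kappa$, then $2^{<\theta}\leq u(\theta,\lambda)$.
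\end{theorem}

The closest earlier results are due to Gitik and Shelah \cite{gs1,gs2}. They showed that if the quotient by an ideal on $\kappa$ is the algebra for adding $\lambda$ Cohen or random reals, then $\lambda>\kappa$, and moreover $\lambda=2^\kappa$ provided $2^\kappa<\kappa^{+\omega}$. There $\kappa$ is weakly inaccessible. Theorem \ref{bound} needs no chain condition, so it also applies to forcings that collapse $\kappa$. It gives a version of Theorem \ref{main} for normal ideals, which we always take to be fine:

\begin{theorem}
\label{twocard}
Suppose $\mu$ is regular and uncountable, $\kappa=\mu^+\leq\lambda$, and $I$ is a $\kappa$-complete, normal, $\lambda$-dense ideal on $\p_\kappa(\lambda)$. If the quotient algebra of $I$ has the $\mu$-covering property, then (\ref{arith})--(\ref{diam}) of Theorem \ref{main} hold.
\end{theorem}

The covering hypothesis is implied by conclusion (\ref{tree}), and we will see that it is automatic when $\lambda=\kappa$.

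\section{Predicting sequences}

We begin with Theorem \ref{bound}. The plan is to find $u(\theta,\lambda)$ many functions such that in every $\kappa$-sequence of subsets of a fixed $\nu<\theta$, some term is computed from the preceding terms by one of the functions. If $2^\nu$ were larger than $u(\theta,\lambda)$, we could build a sequence that avoids all of these predictions.

Throughout this section, $\mathbb P$ is a partial order of size at most $\lambda$ that adds an elementary embedding $j$ of $V$ with critical point $\kappa\leq\lambda$. In particular, $\kappa$ is regular in $V$. For $p\in\mathbb P$, let
$$F_p=\{A\subseteq\kappa : p\Vdash\kappa\in j(\check A)\}.$$
In $V$, this is a $\kappa$-complete filter whose members are unbounded in $\kappa$.

The proof of the first lemma is modeled on Shelah's proof of club guessing \cite[Chapter III]{card}. Here the sets being guessed need not be closed.

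\begin{lemma}
\label{guess}
Suppose $\theta<\kappa$ is regular and uncountable, $\mathcal X$ is cofinal in $\p_\theta(\kappa)$, $T\in\p_\theta(\mathbb P)$, and $p_0\in T$. There is $\la E_q : q\in T\ra\in\prod_{q\in T}F_q$ with the following property. For every $\la A_q : q\in T\ra\in\prod_{q\in T}F_q$, there are $x\in\mathcal X$ and $\alpha\in x\cap E_{p_0}$ such that for all $q\in T$:
\begin{enumerate}[(a)]
\item $x\cap E_q\cap\alpha\neq\emptyset$.
\item $x\cap E_q\subseteq A_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume there is no such sequence. We define $\vec E^i\in\prod_{q\in T}F_q$ by recursion on $i\leq\theta$. Let $E^0_q=\kappa$. Given $\vec E^i$, choose $\vec A^i$ witnessing that $\vec E^i$ lacks the property, and let $E^{i+1}_q=E^i_q\cap A^i_q$. At limit stages take coordinatewise intersections. These remain in the filters because $\theta<\kappa$.

For each $q\in T$, pick $\beta_q\in E^\theta_q$. Let $\alpha\in E^\theta_{p_0}$ be above all of the $\beta_q$, and let $x\in\mathcal X$ contain $\alpha$ and all of the $\beta_q$. The sets
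$$\{(q,\beta) : q\in T\text{ and }\beta\in x\cap E^i_q\}\qquad(i<\theta)$$
form a decreasing sequence of subsets of $T\times x$. Since $|T\times x|<\theta$, there is $i<\theta$ such that $x\cap E^i_q=x\cap E^{i+1}_q$ for all $q\in T$. Now $\alpha\in x\cap E^i_{p_0}$, and for each $q\in T$ we have $\beta_q\in x\cap E^i_q\cap\alpha$ and $x\cap E^i_q\subseteq A^i_q$. This contradicts the choice of $\vec A^i$.
\end{proof}

Suppose $\nu<\kappa$ and $\vec r=\la r_\alpha : \alpha<\kappa\ra$ is a sequence of functions from $\nu$ to $2$. Let $\dot r$ name the term of $j(\vec r)$ at index $\kappa$. This is again a function from $\nu$ to $2$, and for $\xi<\nu$ and $k<2$,
\begin{equation}
\label{los}
p\Vdash\dot r(\xi)=k\quad\Longleftrightarrow\quad\{\alpha : r_\alpha(\xi)=k\}\in F_p. \tag{$*$}
\end{equation}
Let us say that $\vec r$ is \emph{$\theta$-supported} if there are $p_0\in\mathbb P$ and $R\in\p_\theta(\mathbb P)$ such that $p_0$ forces that for each $\xi<\nu$, some member of $\dot G\cap\check R$ decides $\dot r(\xi)$.

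\begin{lemma}
\label{predict}
Suppose $\omega\leq\nu<\theta<\kappa$ and $\theta$ is regular. There is a family $\Phi$ of at most $u(\theta,\lambda)$ functions from ${}^{<\kappa}({}^\nu2)$ to ${}^\nu2$ such that whenever $\vec r\in{}^\kappa({}^\nu2)$ is $\theta$-supported, there are $\varphi\in\Phi$ and $\alpha<\kappa$ with $r_\alpha=\varphi(\vec r\restriction\alpha)$.
\end{lemma}

\begin{proof}
Fix cofinal sets $\mathcal X\subseteq\p_\theta(\kappa)$ and $\mathcal Y\subseteq\p_\theta(\mathbb P)$, each of size at most $u(\theta,\lambda)$. For each $T\in\mathcal Y$ and $p_0\in T$, fix a sequence $\vec E^{T,p_0}$ as in Lemma \ref{guess}.

We put one function $\varphi$ into $\Phi$ for each tuple $(p_0,R,T,x)$ such that $R,T\in\mathcal Y$, $p_0\in R\subseteq T$, and $x\in\mathcal X$. Writing $\vec E$ for $\vec E^{T,p_0}$, we let $\varphi(\la s_\beta : \beta<\alpha\ra)$ take the value $1$ at $\xi$ exactly when there is $p\in R$ such that:
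\begin{enumerate}[(i)]
\item $\alpha\in E_p$.
\item $s_\beta(\xi)=1$ whenever $q\in T$, $q\leq p$, and $\beta\in x\cap E_q\cap\alpha$.
\end{enumerate}
Since $u(\theta,\lambda)\geq\lambda$, there are at most $u(\theta,\lambda)$ such tuples.

Now suppose $\vec r$ is $\theta$-supported, as witnessed by $p_0$ and $R$. By enlarging $R$, we can arrange that $p_0\in R\in\mathcal Y$. For each $p\in R$ and $\xi<\nu$ such that $p\nVdash\dot r(\xi)=1$, choose $q(p,\xi)\leq p$ forcing $\dot r(\xi)=0$. Fewer than $\theta$ conditions are chosen, so some $T\in\mathcal Y$ contains them all and includes $R$. Let $\vec E=\vec E^{T,p_0}$.

For $q\in T$, let
$$A_q=\{\alpha<\kappa : \text{for all $\xi<\nu$ and $k<2$, if }q\Vdash\dot r(\xi)=k\text{ then }r_\alpha(\xi)=k\}.$$
By (\ref{los}) and $\kappa$-completeness, $A_q\in F_q$. For $\xi<\nu$, let
$$B_\xi=\bigcup\{E_p : p\in R\text{ and }p\text{ decides }\dot r(\xi)\}.$$
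Any generic filter containing $p_0$ contains some $p\in R$ that decides $\dot r(\xi)$, and this $p$ forces $\kappa\in j(E_p)$. Therefore $B_\xi\in F_{p_0}$, and so $B=\bigcap_{\xi<\nu}B_\xi\in F_{p_0}$.

Apply the property of $\vec E$ to the sequence $\la A_q : q\in T\ra$, with $A_{p_0}$ replaced by $A_{p_0}\cap B$. We get $x\in\mathcal X$ and $\alpha\in x\cap B$ such that (a) and (b) hold for all $q\in T$. Let $\varphi$ be the function associated to $(p_0,R,T,x)$. We check that $r_\alpha$ and $\varphi(\vec r\restriction\alpha)$ agree at each $\xi<\nu$.

Suppose $r_\alpha(\xi)=1$. Since $\alpha\in B_\xi$, there is $p\in R$ deciding $\dot r(\xi)$ such that $\alpha\in E_p$. By (b), $\alpha\in A_p$, so $p\Vdash\dot r(\xi)=1$. If $q\in T$, $q\leq p$, and $\beta\in x\cap E_q$, then $\beta\in A_q$ by (b), and hence $r_\beta(\xi)=1$. Thus $p$ satisfies (i) and (ii).

Conversely, suppose $p\in R$ satisfies (i) and (ii). If $p\nVdash\dot r(\xi)=1$, let $q=q(p,\xi)$, and use (a) to find $\beta\in x\cap E_q\cap\alpha$. Then $\beta\in A_q$ by (b), so $r_\beta(\xi)=0$, contrary to (ii). Hence $p\Vdash\dot r(\xi)=1$. By (i) and (b), $\alpha\in A_p$, and so $r_\alpha(\xi)=1$.
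\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Passing to a dense subset, we may take the forcing $\mathbb P$ to have size at most $\lambda$. Let $\nu<\theta$ be infinite. Every $\vec r\in{}^\kappa({}^\nu2)$ is $\theta$-supported. Indeed, in a generic extension $V[G]$ we can choose for each $\xi<\nu$ a member of $G$ deciding $\dot r(\xi)$. By the covering property, these choices lie in some $R\in\p_\theta(\mathbb P)^V$, and some $p_0\in G$ forces that $R$ is as required.

Let $\Phi$ be given by Lemma \ref{predict}. If $2^\nu>|\Phi|$, we can recursively choose
$$r_\alpha\in{}^\nu2\setminus\{\varphi(\vec r\restriction\alpha) : \varphi\in\Phi\}$$
for $\alpha<\kappa$, contradicting the lemma. Thus $2^\nu\leq u(\theta,\lambda)$.
\end{proof}

\section{Dense ideals}

We turn to Theorems \ref{main} and \ref{twocard}, which we prove together. We will use the following standard facts about generic ultrapowers (see \cite{handbook}). Suppose that either $I$ is a saturated ideal on $\kappa$ and $\lambda=\kappa$, or $I$ is a $\kappa$-complete normal ideal on $\p_\kappa(\lambda)$ with $\lambda^+$-c.c.\ quotient. Then the quotient $\mathbb B$ is a complete Boolean algebra. If $G\subseteq\mathbb B$ is generic, the generic ultrapower gives an elementary embedding $j:V\to M\subseteq V[G]$ with critical point $\kappa$, where $j(\kappa)>\lambda$, and $M$ is transitive and closed under $\lambda$-sequences from $V[G]$.

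Suppose in addition that $\kappa=\mu^+$. Then $j$ fixes $\mu$ and all of its subsets, and $M$ contains all subsets of $\mu$ from $V[G]$. Hence $\mu$ remains a cardinal in $V[G]$. If $\mu$ is regular and uncountable, then it remains regular, and its stationary subsets remain stationary. Since $\lambda<j(\kappa)=(\mu^+)^M$, we have $|\lambda|=\mu$ in $V[G]$.

We also need two known constraints on the cofinality of a collapsed cardinal.

\begin{lemma}
\label{cof}
Suppose $\kappa$ is a regular cardinal and $\mathbb P$ is a partial order.
\begin{enumerate}
\item (Sakai \cite{sakai}) If $\mathbb P$ is $\kappa$-dense, then it forces $\cf(\kappa)=|\kappa|$.
\item (Shelah \cite[Chapter XIII]{proper}) If $\mathbb P$ preserves $\kappa^+$, then it forces $\cf(\kappa)=\cf(|\kappa|)$.
\end{enumerate}
\end{lemma}

As Eskew observed in \cite{axioms}, the first part implies that if $\mu^+$ carries a dense ideal, then $\mu$ is regular. This is because in $V[G]$, $\mu$ is the cofinality of $(\mu^+)^V$.

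\begin{lemma}
\label{cover}
If $\mu$ is regular and $I$ is a saturated ideal on $\kappa=\mu^+$, then $\p(\kappa)/I$ has the $\mu$-covering property.
\end{lemma}

\begin{proof}
Let $a\in V[G]$ be a set of ordinals of size less than $\mu$. By the $\kappa^+$-c.c., $a$ is contained in a set of size $\kappa$ from $V$, so we may assume $a\subseteq\kappa$. By Lemma \ref{cof}, $\cf(\kappa)=\mu$ in $V[G]$, so $a\subseteq\gamma$ for some nonzero $\gamma<\kappa$. Let $e:\mu\to\gamma$ be a surjection in $V$. Since $\mu$ is regular in $V[G]$, there is $i<\mu$ such that $a\subseteq e[i]$.
\end{proof}

So under the hypotheses of Theorem \ref{twocard}, or those of Theorem \ref{main} with $\lambda=\kappa$, the cardinal $\mu$ is regular and uncountable, and $\mathbb B$ is $\lambda$-dense and has the $\mu$-covering property. We work in this situation for the next three lemmas, which together prove both theorems. Fix a dense set $D$ of nonzero elements of $\mathbb B$ with $|D|\leq\lambda$.

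\begin{lemma}
\label{ch}
$\mu^{<\mu}=\mu$, and $\mathbb B$ adds no sequences of ordinals of length less than $\mu$.
\end{lemma}

\begin{proof}
First we show that $u(\mu,\lambda)=\lambda$. In $V[G]$, $\lambda$ is the union of an increasing $\mu$-sequence of sets of size less than $\mu$. By the covering property and the regularity of $\mu$ in $V[G]$, there are names $\dot x_i$ for $i<\mu$ such that $\{\dot x_i : i<\mu\}$ is forced to be a cofinal subset of $\p_\mu(\lambda)^V$. The sets $x$ such that some member of $D$ forces $\dot x_i=\check x$ for some $i$ then form a cofinal family of size at most $\lambda$ in $V$.

Theorem \ref{bound}, applied with $\theta=\mu$, now gives $2^{<\mu}\leq\lambda$. Therefore
$$|\p_\mu(\lambda)|\leq u(\mu,\lambda)\cdot2^{<\mu}=\lambda.$$

Let $\nu<\mu$ be infinite, and suppose $a=\dot a^G$ is a subset of $\nu$ in $V[G]$. By covering, there is $R\in\p_\mu(D)^V$ such that each statement $\xi\in\dot a$ is decided by a member of $G\cap R$. Put $N=\{(p,\xi)\in R\times\nu : p\Vdash\xi\in\dot a\}$. Then
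$$a=\{\xi : (\exists p\in G)\,(p,\xi)\in N\}.$$
The set $N$ belongs to $\p_\mu(D\times\nu)^V$, which has size at most $\lambda$ in $V$. Since $|\lambda|=\mu$ in $V[G]$, there is a $\mu$-sequence in $V[G]$ listing all subsets of $\nu$. This sequence is in $M$, so $M\models2^\nu\leq\mu$. By elementarity, $2^\nu\leq\mu$ in $V$. As $\mu$ is regular, $\mu^{<\mu}=\mu$.

For $\nu<\mu$, we now have $|\p(\nu)|<\kappa$ in $V$, and so
$$\p(\nu)^{V[G]}=\p(\nu)^M=j(\p(\nu)^V)=\p(\nu)^V.$$
Thus $\mathbb B$ adds no subsets to any set that has size less than $\mu$ in $V$. By covering, every sequence of ordinals of length less than $\mu$ in $V[G]$ is a subset of such a set.
\end{proof}

The next construction is the one used in McAloon's characterization of the collapsing algebras (see \cite[Section 2]{eh}), with Lemma \ref{ch} taking the place of closure.

\begin{lemma}
\label{levels}
There are maximal antichains $T_i\subseteq\mathbb B$ for $i<\mu$ such that:
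\begin{enumerate}
\item $T_k$ refines $T_i$ when $i<k$.
\item Each member of $T_i$ has at least $\mu$ members of $T_{i+1}$ below it.
\item If $G$ is generic and $t_i$ is the member of $G\cap T_i$, then every $b\in G$ is above some $t_i$.
\end{enumerate}
In particular, $\bigcup_{i<\mu}T_i$ is dense in $\mathbb B$ and is a tree of height $\mu$ under the reverse order.
\end{lemma}

\begin{proof}
Let $\dot f$ name a surjection from $\mu$ onto $\dot G\cap\check D$, and let $T_0=\{1\}$. Suppose $T_i$ is given. Since $\mathbb B$ collapses $\kappa$, there is an antichain of size $\mu$ below each $t\in T_i$. Extend it to a maximal antichain below $t$, and refine that to one whose members decide $\dot f(i)$. Let $T_{i+1}$ be the union of the resulting antichains.

For a limit $k<\mu$, let $T_k$ consist of the nonzero meets $\bigwedge_{i<k}s_i$, where $s_i\in T_i$ for $i<k$. This is an antichain. If $G$ is generic, then $\la t_i : i<k\ra\in V$ by Lemma \ref{ch}, so its meet belongs to $G$. Thus $T_k$ is maximal.

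For the last requirement, let $b\in G$. Choose $d\in G\cap D$ below $b$, and choose $i$ such that $\dot f^G(i)=d$. Then $t_{i+1}$ forces $\dot f(i)=\check d$, so it forces $\check d\in\dot G$. Hence $t_{i+1}\leq d\leq b$.
\end{proof}

\begin{lemma}
$\diamondsuit(S)$ holds for every stationary $S\subseteq\mu$.
\end{lemma}

\begin{proof}
By Lemma \ref{ch}, $|\p(i)|\leq\mu$ for $i<\mu$. So we can assign to each $s\in T_{i+1}$ a label $a(s)\subseteq i$, in such a way that every subset of $i$ occurs as a label below every $t\in T_i$. We claim that $\la a(t_{i+1}) : i\in S\ra$ is forced to be a $\diamondsuit(S)$-sequence.

Suppose $b$ forces that $\dot X\subseteq\mu$ and that $\dot C$ is club in $\mu$. Let $G$ be generic with $b\in G$. By Lemma \ref{levels}, for each $\xi<\mu$ there is $h(\xi)<\mu$ such that $t_{h(\xi)}$ is below $b$ and decides whether $\xi\in\dot X$. We may also require that $t_{h(\xi)}$ decides the least member of $\dot C$ above $\xi$, and that this member is less than $h(\xi)$. Since $S$ is stationary in $V[G]$, some limit ordinal $i\in S$ is closed under $h$. The condition $t=t_i$ is below $b$, forces $i\in\dot C$, and decides whether $\xi\in\dot X$ for all $\xi<i$.

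Returning to $V$, let $s\in T_{i+1}$ be below $t$ with label $\{\xi<i : t\Vdash\xi\in\dot X\}$. Then $s\leq b$, and $s$ forces that the sequence guesses $\dot X$ at the point $i\in S\cap\dot C$. This proves the claim.

By the closure of $M$, the sequence belongs to $M$, where it is still a $\diamondsuit(S)$-sequence. Since $j(S)=S$, elementarity gives $\diamondsuit(S)$ in $V$.
\end{proof}

For saturated ideals that are not dense, the same results give a lower bound on the density.

\begin{corollary}
\label{sat}
If $\mu$ is regular and uncountable and $\mu^+$ carries a saturated $\lambda$-dense ideal, then $2^{<\mu}\leq u(\mu,\lambda)$. In particular, if $\omega_1<2^\omega<\omega_\omega$, then every saturated ideal on $\omega_2$ has density at least $\max(\omega_3,2^\omega)$.
\end{corollary}

\begin{proof}
The first statement combines Theorem \ref{bound} and Lemma \ref{cover}. For the second, the density exceeds $\omega_2$ by Theorem \ref{main}. It cannot be less than $2^\omega$, because $u(\omega_1,\omega_n)=\omega_n$ for $0<n<\omega$.
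\end{proof}

At limit cardinals our argument needs a hypothesis on covering numbers. It is a consequence of Shelah's Strong Hypothesis and places no bound on the continuum by itself.

\begin{proposition}
\label{inacc}
Suppose $\kappa$ is weakly inaccessible and carries a dense ideal. If $u(\theta,\kappa)=\kappa$ for all regular $\theta<\kappa$, then $\kappa$ is strongly inaccessible.
\end{proposition}

\begin{proof}
Let $D$ be a dense set of size at most $\kappa$ in the quotient. Cardinals below $\kappa$ are fixed by $j$, so by the closure of $M$ they remain cardinals in $V[G]$. Hence $\kappa$ is a cardinal in $V[G]$, and it is regular there by Lemma \ref{cof}. It follows that every subset of $D$ of size less than $\kappa$ in $V[G]$ is contained in one from $V$.

Let $\nu<\kappa$ be infinite. By the above, every $\vec r\in{}^\kappa({}^\nu2)$ is $\theta$-supported for some regular $\theta$ with $\nu<\theta<\kappa$. The union over all such $\theta$ of the families given by Lemma \ref{predict} has size at most $\kappa$. Diagonalizing as in the proof of Theorem \ref{bound}, we get $2^\nu\leq\kappa$. Thus $\kappa^{<\kappa}=\kappa$.

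As in Lemma \ref{ch}, each subset of $\nu$ in $V[G]$ is determined by $G$ and a member of $\p_\kappa(D\times\nu)^V$. So $M\models2^\nu\leq\kappa<j(\kappa)$, and therefore $2^\nu<\kappa$ in $V$.
\end{proof}

\section{Consistency results}

Finally, we check that the bounds in Corollary \ref{sat} are attained on $\omega_2$, and that density cannot be weakened to nonregularity in Theorem \ref{main}. The examples are the Cohen extensions considered in \cite{nonreg}. The hypotheses of the next proposition hold in the model of \cite{eh}.

\begin{proposition}
\label{sharp}
Assume GCH, and let $I$ be a normal dense ideal on $\omega_2$. Let $\lambda\geq\omega_2$ be either regular or of countable cofinality, and let $\chi=\max(\lambda,\omega_3)$. After forcing with $\add(\omega,\lambda)$, we have $2^\omega=u(\omega_1,\lambda)$, and the ideal $\bar I$ generated by $I$ is saturated, nonregular, and $\chi$-dense.
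\end{proposition}

\begin{proof}
In the extension, $2^\omega=\lambda^\omega\geq u(\omega_1,\lambda)$. If $\lambda$ is regular, then $2^\omega=\lambda$. Otherwise $2^\omega=\lambda^+$, and $u(\omega_1,\lambda)>\lambda$ since $\cf(\lambda)=\omega$. So $2^\omega=u(\omega_1,\lambda)$ in both cases. By \cite[Section 2]{nonreg}, c.c.c.\ forcing preserves the nonregularity of normal ideals on $\omega_2$.

Let $j$ be the generic embedding associated to $I$. By GCH, $j(\alpha)<(|\alpha|^{\omega_2})^+$ for infinite $\alpha$, as computed in $V$, and $j$ is continuous at ordinals of countable cofinality. So it is forced that $j(\lambda)<\chi^+$, and by saturation there is $\eta<\chi^+$ which is forced to bound $j(\lambda)$. By Foreman's Duality Theorem \cite{duality}, forcing with $\p(\omega_2)/\bar I$ over the Cohen extension is equivalent to forcing with
$$(\p(\omega_2)/I)^V*\add(\omega,j(\lambda)\setminus j[\lambda]).$$
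The first factor is $\omega_2$-dense and the second is c.c.c., so the iteration is $\omega_3$-c.c. It has a dense set of conditions consisting of a member of a fixed dense set of size $\omega_2$ together with a finite partial function from $\eta\times\omega$ to $2$. Thus it is $\chi$-dense.
\end{proof}

Taking $\lambda=\omega_n$ for $2\leq n<\omega$ gives a saturated ideal on $\omega_2$ of density exactly $\max(\omega_3,2^\omega)$. Taking $\lambda=\omega_\omega$ shows that $u(\theta,\lambda)$ cannot be replaced by $\lambda$ in Theorem \ref{bound}.

Theorem \ref{main} says nothing about $2^\mu$. For $\mu=\omega$, a dense ideal on $\omega_1$ is consistent both with CH (see \cite{handbook}) and with $2^\omega=\omega_2$ \cite{woodin}. We have not determined whether an arbitrary dense ideal on $\mu^+$ implies $2^\mu\leq\mu^{++}$, nor whether the hypothesis on covering numbers can be removed from Proposition \ref{inacc}.

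\end{document}
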